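\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gn}[1]{[\![#1]\!]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\HS}{HS}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The stochastic KP-II equation]{Well-posedness and scattering for the
stochastic KP-II equation at critical regularity}
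\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The KP-II equation on $\R^2$ is studied under It\^o noise with an arbitrary
locally Lipschitz coefficient. Local well-posedness for data of any size is
established at the scaling critical regularity, in $\dot H^{-\frac12,0}(\R^2)$
and in $H^{-\frac12,0}(\R^2)$, with noise that is no smoother than the data.
Small solutions driven by small, decaying noise are shown to be global and to
scatter with high probability. For large data in $L^2(\R^2)$ and noise of linear
growth, global existence holds almost surely. The solutions in general have
infinite $2$-variation, so they lie outside the spaces of the deterministic
critical theory.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}
\noindent
The stochastic Kadomtsev-Petviashvili-II equation
\begin{equation}\label{eq:skp}
\begin{split}
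du+(\partial_x^3u+\partial_x^{-1}\partial_y^2u+u\partial_xu)\,dt
&=\Phi(t,u)\,dW\quad\text{in }(0,\infty)\times\R^2\\
u(0)&=u_0
\end{split}
\end{equation}
models long, weakly transverse waves \cite{KP} under a forcing which is white in
time. The unknown $u$ is real valued, $W$ is a cylindrical Wiener process on a
separable Hilbert space $\cK$, and the equation is understood in the sense of
It\^o. The left hand side is invariant under the scaling
$u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$, which preserves the norm of
\[
\cH:=\dot H^{-\frac12,0}(\R^2)=\{u\mid |\xi|^{-\frac12}\widehat u(\xi,\eta)\in L^2\}.
\]
The inhomogeneous space $H^{-\frac12,0}(\R^2)$ has the weight
$(1+\xi^2)^{-\frac14}$ instead.

For $\Phi=0$, global well-posedness in $L^2$ is due to J.~Bourgain \cite{Bo}.
H.~Takaoka \cite{Ta} and M.~Hadac \cite{Ha} reached all regularities above
$-\frac12$ locally in time. The critical case was solved by M.~Hadac, S.~Herr and
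H.~Koch \cite{HHK} in the spaces $U^2$ and $V^2$ of \cite{KT,Wi}. See also
\cite{Ch} for recent work on deterministic scattering.

For stochastic equations of KdV type, the low regularity theory goes back to
A.~de Bouard, A.~Debussche and Y.~Tsutsumi \cite{BDT1,BDT2}, see also
\cite{Oh,CG}. It works at subcritical regularity, in Fourier restriction spaces
with at most half a derivative in time. Critical results are known for
Schr\"odinger equations and the Zakharov system, for instance
\cite{OO,Zh,LOT,HRSZ}. However, deterministic critical arguments based on $U^2$
and $V^2$ cannot be applied to the stochastic convolution, because Brownian
motion has infinite $2$-variation. This obstruction was pointed out by K.~Cheung
and R.~Mosincat \cite{CM} in the context of periodic Schr\"odinger equations. For
KP-II it is particularly relevant: the derivative in the nonlinearity is
recovered from exactly half a derivative in time, with nothing to spare. We are
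not aware of an earlier well-posedness result for \eqref{eq:skp} at critical
regularity, even for additive noise.

In this paper we solve the critical problem for \eqref{eq:skp}. We replace the
$2$-variation by two weaker quantities, both of which are finite for stochastic
integrals. The first is the $p$-variation for one $p>2$, which carries the
dispersive estimates. The second is an endpoint Besov quantity in time, which
carries the gain from the resonance relation.

Let $H$ be one of the four spaces
\begin{equation}\label{eq:four}
\cH,\qquad H^{-\frac12,0},\qquad \cH\cap L^2,\qquad L^2,
\end{equation}
and let $H^\circ:=H\cap\cH$. Thus $H^\circ=\cH$ in the first two cases and
$H^\circ=\cH\cap L^2$ in the last two. We call
$\Phi:[0,\infty)\times\Omega\times H\to\HS(\cK,H^\circ)$ \emph{admissible} if it is
progressively measurable for each $u$, and if for each $r$ there is a constant
$C_r$ such that
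\[
\|\Phi(t,u)\|_{\HS(\cK,H^\circ)}\le C_r,\qquad
\|\Phi(t,u)-\Phi(t,v)\|_{\HS(\cK,H^\circ)}\le C_r\|u-v\|_H
\]
whenever $\|u\|_H,\|v\|_H\le r$. Our first result concerns arbitrarily large data.

\begin{theorem}\label{thm:local}
Let $H$ be as in \eqref{eq:four}, let $\Phi$ be admissible and let $u_0$ be an
$\cF_0$-measurable random variable in $H$.
\begin{enumerate}
\item There are a stopping time $\tau^*>0$ and a solution $u$ of \eqref{eq:skp} on
$[0,\tau^*)$, with continuous paths in $H$, such that every solution with datum
$u_0$ is a restriction of $u$.
\item Almost surely on $\{\tau^*<\infty\}$, the orbit $\{u(t)\mid t<\tau^*\}$ is not
relatively compact in $H$. If $H\subset L^2$, it is unbounded.
\item Every point of $H$ has a neighborhood $\mathcal O$ and constants $T,C>0$
with the following property. To each datum $u_0$ with values in $\mathcal O$ one
can assign a stopping time $\tau(u_0)<\tau^*$, such that $\PP(\tau(u_0)<t)\le Ct$
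for $t\le T$, and
\[
\E\sup_{t\le\tau(u_0)\wedge\tau(u_0')}\|u(t)-u'(t)\|_H^2\le C\,\E\|u_0-u_0'\|_H^2 .
\]
\end{enumerate}
\end{theorem}

To state the second result we set $S:=-\partial_x^3-\partial_x^{-1}\partial_y^2$, and
for $\gamma:[0,\infty)\to[0,\infty)$ we define
\[
\gn{\gamma}^4:=\inf_{T>0}\int_0^\infty\!\!\int_0^\infty\gamma(t)^2\gamma(s)^2
\Big(1+\Big|\log\frac{|t-s|}{T}\Big|\Big)\,ds\,dt .
\]
Then $\|\gamma\|_{L^2}\le\gn\gamma$ and $\gn{\one_{[0,T]}}^2\ls T$. Also,
$\gn{(1+t)^{-\beta}}<\infty$ for every $\beta>\frac12$.

\begin{theorem}\label{thm:scatter}
There are $\delta,C>0$ such that the following holds. Let $H=\cH$,
$\|u_0\|_{\cH}\le\delta$, and let $\Phi$ be admissible. Assume that on the closed
unit ball of $\cH$ both the norm and the Lipschitz constant of $\Phi(t,\cdot)$ are
at most $\gamma(t)$. Then,
\[
\PP\Big(\tau^*=\infty\text{ and }\lim_{t\to\infty}e^{-tS}u(t)\text{ exists in }\cH\Big)
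\ge1-C\gn\gamma^2 .
\]
\end{theorem}

The third result is a stochastic version of Bourgain's theorem.

\begin{theorem}\label{thm:global}
Let $H=L^2$ or $H=\cH\cap L^2$. Let $\Phi$ be admissible with
\[
\|\Phi(t,u)\|_{\HS(\cK,L^2)}\le C(1+\|u\|_{L^2}),\qquad
\|\Phi(t,u)\|_{\HS(\cK,H)}\le C(1+\|u\|_H).
\]
Then $\tau^*=\infty$ almost surely, for every datum $u_0$.
\end{theorem}

\begin{remark}
Solutions are mild solutions in the class of Definition~\ref{def:solution}, and
uniqueness is asserted in this class.
\end{remark}

\begin{remark}
Let $(e_k)$ be an orthonormal basis of $\cK$. Additive noise $\Phi e_k=\phi_k$ with
$\sum\|\phi_k\|_{H^\circ}^2<\infty$ is admissible in all four cases. For $H=\cH$ and
$H=\cH\cap L^2$ one may add $\psi_k(y)u$ with $\sum\|\psi_k\|_{L^\infty}^2<\infty$.
For $H=L^2$ one may add $\rho_k*h(u)$, where $h$ is Lipschitz, $h(0)=0$ and
$\sum\sup(1+|\xi|^{-1})|\widehat{\rho_k}|^2<\infty$.
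\end{remark}

\begin{remark}
For nonzero additive noise, some dyadic piece of $e^{-tS}u(t)$ is the sum of a
nonzero Wiener process and a path of finite $2$-variation, see
Theorem~\ref{thm:bilinear}. So it almost surely has infinite $2$-variation
\cite{Tay}, and $u$ does not belong to the spaces used in \cite{HHK}.
\end{remark}

\begin{remark}
The noise takes values in the homogeneous space $\cH$ even when the data do not.
We do not remove this low frequency condition. We also make no claim about
global existence for large data at the critical regularity.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sect:spaces} introduces the function spaces, transfers the linear
dispersive estimates to them, and bounds stochastic convolutions.
Section~\ref{sect:bilinear} contains the estimates for the nonlinearity, which
are deterministic. The theorems are proved in Section~\ref{sect:proofs}.

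\subsection*{Notation}
The filtration $(\cF_t)$ satisfies the usual conditions, and $\HS$ denotes
Hilbert-Schmidt operators. The group $e^{tS}$ has the symbol $e^{it\varpi}$, where
$\varpi=\xi^3-\eta^2/\xi$. The letters $N,K,L,\Lambda$ stand for numbers in
$2^{\mathbb Z}$. We write $P_N$ for the sharp projection to $N\le|\xi|<2N$, and
\[
u_N:=P_Nu,\qquad P_{<\Lambda}:=\sum_{N<\Lambda}P_N,\qquad
P_{\ge\Lambda}:=1-P_{<\Lambda},\qquad \Pi_L:=\sum_{1/L\le N\le L}P_N .
\]
For $\nu\ge0$ let
\[
\mu_N:=(N^{-1}+\nu)^{\frac12},\qquad
\|\phi\|_{(\nu)}^2:=\sum_N\mu_N^2\|\phi_N\|_{L^2}^2 .
\]
We use $\|\cdot\|_{(0)}$ as the norm of $\cH$. For $\nu>0$ we obtain equivalent
norms on $\cH\cap L^2$. Implicit constants never depend on $\nu$.

\section{Function spaces and linear estimates}\label{sect:spaces}
\noindent
For a function $u$ on an interval $J$ with values in $L^2$ we call
$\widetilde u(t):=e^{-tS}u(t)$ its profile. Let
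\[
\Var_q(f;J):=\sup_{t_0<\dots<t_n\in J}
\Big(\sum_k\|f(t_k)-f(t_{k-1})\|_{L^2}^q\Big)^{\frac1q}
\]
and
\begin{align*}
\|u\|_{V^q(J)}&:=\sup_J\|u(t)\|_{L^2}+\Var_q(\widetilde u;J),\\
D_h(u;J)&:=\frac1h\int_{\{t\mid t,t+h\in J\}}
\|\widetilde u(t+h)-\widetilde u(t)\|_{L^2}^2\,dt .
\end{align*}
From now on $p:=\frac94$.

\begin{definition}\label{def:spaces}
For $u$ with right-continuous dyadic pieces we set
\begin{align*}
\|u\|_{X(J)}^2&:=\sum_N\|u_N\|_{V^p(J)}^2
+\sup_{a\in\{1,3\},\,\rho>0}\ \sum_ND_{\rho N^{-a}}(u_N;J),\\
\|u\|_{Y_\nu(J)}&:=\Big\|\sum_N\mu_Nu_N\Big\|_{X(J)},\qquad
\|u\|_{Z_\nu(J)}^2:=\sum_N\mu_N^2\|u_N\|_{V^2(J)}^2 .
\end{align*}
The Banach spaces $Y_\nu(J)$ and $Z_\nu(J)$ consist of the functions with
continuous dyadic pieces and finite norm. For compact $J$, the class $\cY_\nu(J)$
consists of all sums $e^{tS}\phi+g$, where $g\in Y_\nu(J)$ and
$\phi\in P_{<\Lambda}L^2$ for some $\Lambda$.
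\end{definition}

Elements of $Y_\nu$ are continuous with respect to $\|\cdot\|_{(\nu)}$. We have
\[
\sup_t\|u(t)\|_{(\nu)}\le\|u\|_{Y_\nu},\qquad \|u\|_{Y_0}\le\|u\|_{Y_\nu},\qquad
\|e^{tS}\psi\|_{Y_\nu}=\|\psi\|_{(\nu)} .
\]
The supremum over $\rho$ is deliberately taken outside the sum over $N$. This is
what allows us to treat general coefficients $\Phi$ in
Proposition~\ref{prop:martingale}.

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item $D_h(u;J)\le\Var_2(\widetilde u;J)^2$, hence $\|u\|_{Y_\nu}\ls\|u\|_{Z_\nu}$.
\item $\|\one_{[t_0,t_1)}u\|_{X(\R)}\ls\|u\|_{X([t_0,t_1])}$. A continuous function
which belongs to $Y_\nu$ on two adjacent intervals belongs to $Y_\nu$ on their union.
\item For $u\in Y_\nu$, the function $t\mapsto\|u\|_{Y_\nu([0,t])}$ is nondecreasing
and left-continuous.
\item If $u\in Z_\nu([0,T])$ and $u(0)=0$, then $\|u\|_{Z_\nu([0,t])}\to0$ as $t\to0$.
\item If $u\in Y_0([0,\infty))$, then $\widetilde u(t)$ converges in $\cH$ as
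$t\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For Part~1, write $\int dt=\int_0^h\sum_k$ with $t=s+kh$. For Part~2, note that
the increments of length $h$ which cross an endpoint contribute
$O(\sup\|u_N\|_{L^2}^2)$ to $D_h$. Part~3 follows by monotone convergence. If a
continuous path had $2$-variation larger than $c>0$ on every $[0,t]$, it would
have $2$-variation larger than $c/2$ on infinitely many disjoint intervals. This
gives Part~4 for each dyadic piece, and we sum by dominated convergence.
Similarly, Part~5 holds since paths of finite $p$-variation have limits.
\end{proof}

We use two known estimates for free solutions, namely
\begin{align}
\|e^{tS}\phi\|_{L^4(\R^3)}&\ls\|\phi\|_{L^2},\label{eq:free4}\\
\|e^{tS}\phi_N\,e^{tS}\psi_K\|_{L^2(\R^3)}
&\ls(N/K)^{\frac12}\|\phi_N\|_{L^2}\|\psi_K\|_{L^2}\qquad(N\le K).\label{eq:free2}
\end{align}
See \cite{Sa} for the first, and \cite[Theorem 3.3]{Ha}, \cite[Section 2]{HHK} for
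the second. We transfer them by the decomposition into step functions and the
interpolation argument of \cite[Section 2]{HHK}, applied here above the exponent
$2$.

\begin{prop}\label{prop:transfer}
For right-continuous $u,v$ on $\R$ and $N\le K$,
\begin{align}
\|u\|_{L^4(\R^3)}&\ls\|u\|_{V^p},\label{eq:L4}\\
\|u_Nv_K\|_{L^2(\R^3)}&\ls(N/K)^{\frac38}\|u_N\|_{V^p}\|v_K\|_{V^p}.\label{eq:bil}
\end{align}
\end{prop}

\begin{proof}
Let $\|u\|_{V^p}=1$ and $f=\widetilde u$. For $n\ge0$ put $t_0=-\infty$ and
\[
t_{k+1}:=\inf\{t>t_k\mid\|f(t)-f(t_k)\|_{L^2}>2^{-n}\}.
\]
At most $2^{np}$ of these times are finite. The step function $f^n$ which equals
$f(t_k)$ on $[t_k,t_{k+1})$ is uniformly within $2^{-n}$ of $f$. Taking successive
differences, we obtain $u=\sum_nu^n$, where the profile of $u^n$ has $O(2^{np})$
steps with values of norm $O(2^{-n})$. The $\ell^2$ norm of these values is
$O(2^{n/8})$, and their $\ell^4$ norm is $O(2^{-7n/16})$.

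Applying \eqref{eq:free4} to each step gives $\|u^n\|_{L^4}\ls2^{-7n/16}$, which
proves \eqref{eq:L4}. Now normalize $u_N$ and $v_K$ and decompose both. Applying
\eqref{eq:free2} to each pair of steps, or else using the $L^4$ bound, we find
\[
\|u_N^nv_K^m\|_{L^2}\ls
\min\big\{(N/K)^{\frac12}2^{\frac{n+m}8},\,2^{-\frac{7(n+m)}{16}}\big\}
\le(N/K)^{\frac38}2^{-\frac{n+m}{64}} .
\]
The last step is the geometric mean with weights $\frac34,\frac14$. We sum over
$n$ and $m$.
\end{proof}

Fix an even Schwartz function $\kappa$ on $\R$ with integral one and Fourier
support in $(-1,1)$. For $M>0$, let $Q_{<M}$ act on profiles by convolution in time
with $M\kappa(M\cdot)$, and let $Q_{\ge M}:=1-Q_{<M}$. By Minkowski's inequality
both operators are bounded on $V^p(\R)$, uniformly in $M$. We put
\[
b(u;M):=M^{\frac12}\|Q_{\ge M}u\|_{L^2(\R^3)} .
\]
Since $b(u;M)\le\int|\kappa(s)||s|^{\frac12}D_{|s|/M}(u;\R)^{\frac12}ds$, another
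application of Minkowski's inequality yields
\begin{equation}\label{eq:mod}
\sum_Nb(u_N;RN^a)^2\ls\|u\|_{X(\R)}^2\qquad(R>0,\ a\in\{1,3\}).
\end{equation}

We turn to the stochastic convolution
\[
\Psi[\sigma](t):=\int_0^te^{(t-s)S}\sigma(s)\,dW(s).
\]
We recall L\'epingle's inequality \cite{Le}: for $q>2$ and a real, continuous,
square integrable martingale $m$ with $m(0)=0$, one has
$\E\Var_q(m)^2\ls_q\E\,m(\infty)^2$. It extends to Hilbert spaces, because
$\Var_q(m)^2\le\sum_i\Var_q(m^i)^2$ for the coordinates $m^i$ in an orthonormal
basis. Endpoint Besov regularity of Brownian motion and of stochastic
convolutions is also well studied, see \cite{HV,OV} and the references there. We
need a version in which the time increment depends on the frequency.

\begin{prop}\label{prop:martingale}
Let $\sigma$ be progressively measurable. Assume that its Hilbert-Schmidt norm
with respect to $\|\cdot\|_{(\nu)}$ satisfies $\|\sigma(t)\|\le\gamma(t)\zeta$ for a
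deterministic function $\gamma$ and a random variable $\zeta$. Then,
\[
\E\|\Psi[\sigma]\|_{Y_\nu([0,\infty))}^2\ls\gn\gamma^2\,\E\zeta^2 .
\]
\end{prop}

\begin{proof}
Let $\theta(s):=\sum_N\mu_NP_Ne^{-sS}\sigma(s)$ and $m(t):=\int_0^t\theta\,dW$, with
$m=0$ for $t<0$. This is an $L^2$-valued martingale whose scalar quadratic
variation satisfies $[m]_\infty\le\gn\gamma^2\zeta^2$. By stopping and monotone
convergence we may assume that $m$ and $[m]$ are bounded and that $\theta$
vanishes for large times. The $V^p$ part of the norm is bounded by Doob's and
L\'epingle's inequalities, applied to each $m_N$.

Fix $a\in\{1,3\}$, put $h_N:=\rho N^{-a}$ and
\[
A_\rho:=\sum_N\frac1{h_N}\int_\R\|m_N(t+h_N)-m_N(t)\|_{L^2}^2\,dt .
\]
It remains to estimate $\E\sup_\rho A_\rho$. If $\rho=\sum_k\rho_k$ is the binary
expansion, the triangle inequality gives
$A_\rho^{1/2}\le\sum_k(\rho_k/\rho)^{1/2}A_{\rho_k}^{1/2}$. So we may restrict $\rho$
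to $2^{\mathbb Z}$.

We apply It\^o's formula to $\|m_N(\cdot)-m_N(t)\|_{L^2}^2$ on $[t,t+h_N]$ and
integrate in $t$. The stochastic Fubini theorem shows that
\[
A_\rho=[m]_\infty+2\sum_N\int_0^\infty\Big\langle\int_0^r
\Big(1-\frac{r-s}{h_N}\Big)_+dm_N(s),\,dm_N(r)\Big\rangle .
\]
Choose $T$ almost optimal in the definition of $\gn\gamma$, and let
\[
k_h(t):=(1-t/h)_+-\one_{h>T},\qquad
G_\rho(r):=\sum_N\int_0^rk_{h_N}(r-s)\,dm_N(s).
\]
Since $2\int_0^\infty\langle m_N,dm_N\rangle\le\|m_N(\infty)\|_{L^2}^2$, we obtain
\begin{equation}\label{eq:Arho}
A_\rho\le[m]_\infty+\|m(\infty)\|_{L^2}^2+2B_\rho,\qquad
B_\rho:=\int_0^\infty\langle G_\rho,dm\rangle .
\end{equation}
For $t>0$ we have $|k_h(t)|\le\one_{h>t}$ if $h\le T$, and $|k_h(t)|=\min(1,t/h)$ if
$h>T$. Therefore,
\[
\sum_{h\in2^{\mathbb Z}}k_h(t)^2\ls1+|\log(t/T)| .
\]
For fixed $N$, the number $h_N$ runs through $2^{\mathbb Z}$ as $\rho$ does. So
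It\^o's isometry and orthogonality in $N$ give
\[
\E\sum_\rho\|G_\rho(r)\|_{L^2}^2\ls\E\zeta^2\int_0^r
\Big(1+\Big|\log\frac{r-s}T\Big|\Big)\gamma(s)^2\,ds .
\]
Now we apply the Burkholder-Davis-Gundy inequality with exponent one to the
$\ell^2$-valued martingale with terminal value $(B_\rho)_\rho$, and then the
Cauchy-Schwarz inequality:
\[
\E\sup_\rho|B_\rho|\ls
\E\Big[\zeta\Big(\int_0^\infty\gamma(r)^2\sum_\rho\|G_\rho(r)\|_{L^2}^2\,dr\Big)^{\frac12}\Big]
\ls\gn\gamma^2\,\E\zeta^2 .
\]
Together with \eqref{eq:Arho} this proves the claim.
\end{proof}

\section{Bilinear estimates}\label{sect:bilinear}
\noindent
Let $J=[t_0,t_1]$ be compact. We study the Duhamel term
\[
I(u,v)(t):=-\frac12\int_{t_0}^te^{(t-s)S}\partial_x(uv)(s)\,ds
\]
through the form $\cT(u,v,w):=\int_{\R^3}uvw\,dx\,dy\,dt$. Functions on $J$ are
extended by zero outside $[t_0,t_1)$, unless stated otherwise.

\subsection{Dyadic estimates}
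Consider frequencies $N\le K_1,K_2$, and put
\[
K:=\max(K_1,K_2),\qquad M:=\tfrac12NK^2 .
\]
The form $\cT(u_N,v_{K_1},w_{K_2})$ vanishes unless $K_1,K_2\ge K/2$, which we
assume from now on. As in \cite{Bo,HHK}, we split it according to the factor
with high modulation.

\begin{lemma}\label{lem:dyadic}
Let $u_N,v_{K_1},w_{K_2}$ be right-continuous with finite $V^p(\R)$ norms, and let
the last two have compact support in time. Then,
\begin{equation}\label{eq:dyadic}
K\big|\cT(u_N,v_{K_1},w_{K_2})-\cT(Q_{\ge M}u_N,v_{K_1},w_{K_2})\big|
\ls\Big(\frac NK\Big)^{\frac38}N^{-\frac12}\|u_N\|_{V^p}\,\beta,
\end{equation}
where
$\beta:=b(v_{K_1};M)\|w_{K_2}\|_{V^p}+\|v_{K_1}\|_{V^p}\,b(w_{K_2};M)$.
\end{lemma}

\begin{proof}
If three frequencies $(\xi_i,\eta_i)$ add up to zero, then
\[
\varpi_1+\varpi_2+\varpi_3
=3\xi_1\xi_2\xi_3+\frac{(\xi_1\eta_2-\xi_2\eta_1)^2}{\xi_1\xi_2\xi_3}.
\]
Both terms have the same sign, so the modulus of the sum is at least
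$3NK_1K_2\ge3M$. Hence $\cT(Q_{<M}u_N,Q_{<M}v_{K_1},Q_{<M}w_{K_2})=0$. This is
immediate from the Fourier supports when the $\eta_i$ are bounded, and follows in
general by approximation in $L^4\times L^4\times L^2$. Thus the difference in
\eqref{eq:dyadic} equals
\[
\cT(Q_{<M}u_N,Q_{\ge M}v_{K_1},w_{K_2})+\cT(Q_{<M}u_N,Q_{<M}v_{K_1},Q_{\ge M}w_{K_2}).
\]
In each term we put the factor with $Q_{\ge M}$ in $L^2$ and apply \eqref{eq:bil}
to the other two. It remains to note that $KM^{-1/2}\ls N^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:trilinear}
With sums over all $N\le K_1,K_2$ and norms taken on $J$, we have
\begin{align}
\sum K|\cT(u_N,v_{K_1},w_{K_2})|&\ls\|u\|_{Y_0}\|v\|_X\|w\|_X,\label{eq:tri1}\\
\sum K|\cT(e^{tS}\phi_N,v_{K_1},w_{K_2})|
&\ls|J|^{\frac16}\|\phi\|_{L^2}\|v\|_X\|w\|_X.\label{eq:tri2}
\end{align}
\end{prop}

\begin{proof}
Write $N=2^{-j}K$ with $j\ge0$. For fixed $j$ we have $M=RK_1^3=R'K_2^3$, where $R$
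and $R'$ take at most two values each. By the Cauchy-Schwarz inequality and
\eqref{eq:mod} with $a=3$,
\begin{equation}\label{eq:beta}
\sum_{K_1,K_2}\big(\beta+\|v_{K_1}\|_{V^p}\|w_{K_2}\|_{V^p}\big)\ls\|v\|_X\|w\|_X ,
\end{equation}
uniformly in $j$. Since $N^{-1/2}\|u_N\|_{V^p}\ls\|u\|_{Y_0}$, the right hand sides
of \eqref{eq:dyadic} can be summed, thanks to the factor $2^{-3j/8}$.

For the remaining terms we fix $K_1,K_2$ and use orthogonality:
\begin{align*}
\sum_NK|\cT(Q_{\ge M}u_N,v_{K_1},w_{K_2})|
&\ls\sum_NN^{-\frac12}b(u_N;\tfrac12K^2N)\,\|P_N(v_{K_1}w_{K_2})\|_{L^2}\\
&\ls\|u\|_{Y_0}\|v_{K_1}\|_{V^p}\|w_{K_2}\|_{V^p}.
\end{align*}
Here we used \eqref{eq:mod} with $a=1$, and \eqref{eq:L4}. Summing over
$K_1,K_2$ proves \eqref{eq:tri1}.

For \eqref{eq:tri2} we regard $z_N:=e^{tS}\phi_N$ as a function on all of $\R$, so
that $Q_{\ge M}z_N=0$. Lemma~\ref{lem:dyadic} gives
\[
K|\cT(z_N,v_{K_1},w_{K_2})|\ls2^{-\frac38j}N^{-\frac12}\|\phi\|_{L^2}\,\beta .
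\]
On the other hand, \eqref{eq:bil} and H\"older's inequality in time give
\[
K|\cT(z_N,v_{K_1},w_{K_2})|
\ls2^{-\frac38j}K|J|^{\frac12}\|\phi\|_{L^2}\|v_{K_1}\|_{V^p}\|w_{K_2}\|_{V^p}.
\]
The geometric mean of these bounds with weights $\frac23,\frac13$ is at most
\[
2^{-\frac j{24}}|J|^{\frac16}\|\phi\|_{L^2}
\big(\beta+\|v_{K_1}\|_{V^p}\|w_{K_2}\|_{V^p}\big).
\]
We conclude with \eqref{eq:beta}.
\end{proof}

\begin{remark}
The terms $D_h$ cannot be dropped from the norms. Let $z=e^{tS}\phi$, where
$\widehat\phi$ is $T^{1/2}$ times the indicator function of the disc of radius
$cT^{-1/2}$ around $(\frac32,0)$. Put $v=\operatorname{Re}z$ and
$u=\operatorname{Re}z^2$ on $[0,T)$. Then $|z|\gtrsim T^{-1/2}$ on a moving disc of
radius $T^{1/2}$, so $\cT(v,v,u)\gtrsim1$. But the profile of $u$ and its time
derivative are $O(T^{-1/2})$ in $L^2$. Thus $\|u\|_{V^q}\ls T^{1/q-1/2}$ tends to zero
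as $T\to\infty$, for each $q>2$.
\end{remark}

\subsection{The Duhamel term}
For $u,v\in\cY_\nu(J)$, the product $\Pi_Lu\,\Pi_Lv$ belongs to $L^2(J\times\R^2)$ by
\eqref{eq:L4}. So $I(\Pi_Lu,\Pi_Lv)$ is a Bochner integral.

\begin{theorem}\label{thm:bilinear}
Let $u,v\in\cY_\nu(J)$. For each $N$, the functions $P_NI(\Pi_Lu,\Pi_Lv)$ converge in
$V^2(J)$ as $L\to\infty$. The limits define an element $I(u,v)$ of $Z_\nu(J)$. For
$g,g'\in Y_\nu(J)$,
\begin{equation}\label{eq:gg}
\|I(g,g')\|_{Z_\nu}\ls\|g\|_{Y_\nu}\|g'\|_{Y_\nu},
\end{equation}
uniformly in $J$. If $z=e^{tS}\phi$ and $z'=e^{tS}\phi'$ with
$\phi,\phi'\in P_{<\Lambda}L^2$, $\nu\Lambda\le1$ and $\Lambda^3|J|\le1$, then
\begin{align}
\|I(z,g)\|_{Z_\nu}&\ls|J|^{\frac16}\|\phi\|_{L^2}\|g\|_{Y_\nu},\label{eq:zg}\\
\|I(z,z')\|_{Z_\nu}&\ls|J|^{\frac13}\|\phi\|_{L^2}\|\phi'\|_{L^2}.\label{eq:zz}
\end{align}
\end{theorem}

\begin{proof}
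For $F\in L^1(J;L^2)$, duality in $\ell^2$ shows that
\begin{equation}\label{eq:dual}
\Var_2\Big(\int_{t_0}^{\cdot}e^{-sS}F\,ds;J\Big)=\sup_w\Big|\int_J\int_{\R^2}Fw\Big| .
\end{equation}
Here $w$ runs through the functions $\sum_k\one_{[s_{k-1},s_k)}e^{tS}\psi_k$ with
$\sum\|\psi_k\|_{L^2}^2\le1$. They satisfy $\|w\|_{V^2(\R)}\ls1$, and hence
$b(w;M)\ls1$ for all $M$.

We first prove convergence for fixed $N$. We have
$\Pi_LP_{<16N}u\to P_{<16N}u$ in $L^4(J\times\R^2)$. For the free part of $u$ this
follows from \eqref{eq:free4}, and for the other part from
$\|g_{N'}\|_{L^4}\ls N'^{1/2}\|g\|_{Y_0}$. The same is true for $v$, so the
contribution of the input frequencies below $16N$ converges.

In the remaining terms $P_NI(u_{K_1},v_{K_2})$ we have $K\ge16N$, so $N$ is the
smallest of the three frequencies. We apply \eqref{eq:dual} and
Lemma~\ref{lem:dyadic} with the test function in the first position. Note that
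$P_{\ge N}u$ and $P_{\ge N}v$ have finite $Y_0$ norms. We obtain
\[
\|P_NI(u_{K_1},v_{K_2})\|_{V^2}
\le C(N,u,v)\big(K^{-1}\|u_{K_1}\|_{V^p}\|v_{K_2}\|_{V^p}+K^{-\frac38}\big),
\]
which is summable. Hence the limit exists and is continuous in time.

By Fatou's lemma it suffices to prove the estimates for inputs with finitely
many dyadic pieces. We use \eqref{eq:dual} for each output frequency, duality in
$\ell^2$ and Proposition~\ref{prop:basic}, Part~1. Absorbing $N_3^{-1}\partial_x$
into the test function, we get
\[
\|I(u,v)\|_{Z_\nu}\ls\sup_{\|w\|_X\le1}\sum_{N_1,N_2,N_3}
N_3\mu_{N_3}|\cT(u_{N_1},v_{N_2},w_{N_3})| .
\]
If $N_1$ is the smallest frequency, then $\mu_{N_3}\sim\mu_{N_2}$, and
\eqref{eq:tri1} bounds the sum by $\|u\|_{Y_0}\|v\|_{Y_\nu}$. The case of $N_2$ is
symmetric. If $N_3$ is the smallest, then $N_1\sim N_2\sim K$ and
\[
N_3\mu_{N_3}=N_3^{\frac12}(1+\nu N_3)^{\frac12}
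\ls K\,N_3^{\frac12}\mu_{N_1}N_2^{-\frac12}.
\]
We apply \eqref{eq:tri1} to $\sum N^{1/2}w_N$, $\sum\mu_Nu_N$ and $\sum N^{-1/2}v_N$,
in this order, and obtain the bound $\|u\|_{Y_\nu}\|v\|_{Y_0}$. This proves
\eqref{eq:gg}.

In $I(z,P_{\ge8\Lambda}g)$ the smallest frequency is that of $z$, so
\eqref{eq:tri2} gives the bound in \eqref{eq:zg}. If both inputs have frequency
below $8\Lambda$, we use $N\mu_N\ls\Lambda^{1/2}$ for $N\ls\Lambda$ to obtain
\[
\|I(u,v)\|_{Z_\nu}\ls\int_J\|\partial_x(uv)\|_{(\nu)}\,dt
\ls\Lambda^{\frac12}|J|^{\frac12}\|u\|_{L^4}\|v\|_{L^4}.
\]
Since $\|P_{<8\Lambda}g\|_{L^4}\ls\Lambda^{1/2}\|g\|_{Y_0}$ and
$\Lambda\le|J|^{-1/3}$, this completes the proof of \eqref{eq:zg} and \eqref{eq:zz}.
Without the restrictions on $\Lambda$, the same argument gives constants depending
on $\Lambda,\nu,J$. So $I(u,v)\in Z_\nu(J)$ in all cases.
\end{proof}

By exhaustion, \eqref{eq:gg} also holds for $J=[0,\infty)$. The next statement will
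provide the a priori bounds for Theorem~\ref{thm:global}.

\begin{prop}\label{prop:flux}
Let $\nu>0$ and $u\in\cY_\nu(J)$. Then $\Pi_L(u^2)\in L^2(J\times\R^2)$, and
\begin{gather}
\lim_{L\to\infty}\int_J\int_{\R^2}u^2\,\partial_x\Pi_Lu\,dx\,dy\,dt=0,\label{eq:flux}\\
\sup_J\|P_{<1}I(u,u)(t)\|_{\cH}\ls|J|^{\frac34}\sup_J\|u(t)\|_{L^2}^2.\label{eq:low}
\end{gather}
\end{prop}

\begin{proof}
Since $\nu>0$ we have $\|u\|_X<\infty$, and so $\sum_K\|u_K\|_{L^4}^2<\infty$. Splitting
the frequencies as in the preceding proof, we see that
$\Pi_L((\Pi_{L'}u)^2)\to\Pi_L(u^2)$ in $L^2(J\times\R^2)$ as $L'\to\infty$.

The series $\sum\cT(u_{N_1},u_{N_2},\partial_xu_{N_3})$ converges absolutely. To see
this, write the factor of lowest frequency as a free solution plus an element of
$Y_0$, and apply \eqref{eq:tri2} and \eqref{eq:tri1}. The integral in
\eqref{eq:flux} is the part of this series with $1/L\le N_3\le L$, so it tends to
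the full sum. The full sum is also the limit of
$\cT(\Pi_Lu,\Pi_Lu,\partial_x\Pi_Lu)=0$.

The $\eta$-integral defining the kernel of $P_N\partial_x^2e^{tS}$ is a Fresnel
integral of modulus $c|\xi/t|^{1/2}$. So this kernel is bounded by
$CN^{7/2}|t|^{-1/2}$. Expanding the square, we get for $F=(\Pi_Lu)^2$
\[
N^{-1}\Big\|\int_{t_0}^te^{-sS}P_N\partial_xF\,ds\Big\|_{L^2}^2
\ls N^{\frac52}|J|^{\frac32}\sup_J\|F\|_{L^1}^2 .
\]
We let $L\to\infty$ and sum over $N<1$ to obtain \eqref{eq:low}.
\end{proof}

\section{Proof of the main results}\label{sect:proofs}
\noindent
Given $\Lambda\ge1$, we take $\nu=0$ if $H^\circ=\cH$, and $\nu=1/\Lambda$ if
$H^\circ=\cH\cap L^2$. In both cases $\|\cdot\|_{(\nu)}$ is an equivalent norm on
$H^\circ$, and the class $\cY_\nu$ does not depend on $\Lambda$.

\begin{definition}\label{def:solution}
Let $\tau$ be a bounded stopping time. A solution of \eqref{eq:skp} on $[0,\tau]$ is
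an adapted process which almost surely belongs to
$C([0,\tau];H)\cap\cY_\nu([0,\tau])$ and satisfies
\begin{equation}\label{eq:mild}
u(t)=e^{tS}u_0+I(u,u)(t)+\Psi[\Phi(\cdot,u)](t),\qquad t\le\tau .
\end{equation}
A solution on $[0,\tau^*)$ is a solution on $[0,\tau_n]$ for a sequence of bounded
stopping times $\tau_n\uparrow\tau^*$.
\end{definition}

We first solve the equation for a fixed path of the stochastic convolution.

\begin{lemma}\label{lem:path}
There is an absolute constant $0<\delta\le\frac14$ with the following property.
Let $J=[0,T]$ and $z=e^{tS}\phi$, where
\begin{equation}\label{eq:phi}
\phi\in P_{<\Lambda}L^2,\qquad\Lambda^3T\le1,\qquad T^{\frac16}\|\phi\|_{L^2}\le\delta,
\end{equation}
or let $\phi=0$ and $0<T\le\infty$. If $\|\psi\|_{(\nu)}\le\delta$ and
$\|\Psi\|_{Y_\nu(J)}\le\delta$, then the equation
\[
g=e^{tS}\psi+\Psi+I(z+g,z+g)
\]
has exactly one solution $g=\Gamma(\Psi)$ with $\|g\|_{Y_\nu(J)}\le4\delta$. For two
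sets of such data,
\begin{equation}\label{eq:lip}
\|g-g'\|_{Y_\nu}\ls\|\psi-\psi'\|_{(\nu)}+\|\Psi-\Psi'\|_{Y_\nu}
+T^{\frac16}\|\phi-\phi'\|_{L^2},
\end{equation}
where the last term is absent if $\phi=\phi'=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:bilinear}, on the ball of radius $4\delta$ the right hand side
has norm at most $2\delta+C\delta^2$ and Lipschitz constant at most $C\delta$. We
apply the contraction principle. The same estimates, applied to the difference of
two equations, give \eqref{eq:lip}.
\end{proof}

The Picard iterates on $[0,t]$ only depend on $\Psi|_{[0,t]}$. So $\Gamma$ commutes
with restriction to smaller intervals and maps adapted processes to adapted
processes. We now iterate in the variable $\Psi$. This avoids a truncation of the
nonlinearity.

\begin{prop}\label{prop:picard}
There is an absolute constant $c>0$ such that the following holds. Let
$u_0=\phi+\psi$, where $\phi\in H$ and $\psi$ are $\cF_0$-measurable and satisfy the
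assumptions of Lemma~\ref{lem:path}. Assume that for $t\in J$ the map
$g\mapsto\Phi(t,z(t)+g)$ is bounded by $\gamma(t)$ and $\gamma(t)$-Lipschitz on the
closed unit ball of $H^\circ$, all with respect to $\|\cdot\|_{(\nu)}$, and that
$\gn\gamma\le c$. Then there are a stopping time $0<\tau\le T$ and a solution
$u=z+\Gamma(\Psi)$ of \eqref{eq:mild} up to time $\tau$, where
$\Psi=\Psi[\Phi(\cdot,u)]$ and $\|\Psi\|_{Y_\nu([0,\tau])}\le\delta$. Moreover,
\begin{equation}\label{eq:prob}
\PP(\tau<T')\ls\gn{\gamma\one_{[0,T']}}^2\qquad(0<T'\le T).
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi^0:=0$ and $\tau_0:=T$. Given $\Psi^n$ and $\tau_n$ with
$\|\Psi^n\|_{Y_\nu([0,\tau_n])}\le\delta$, we set $u^n:=z+\Gamma(\Psi^n)$ on $[0,\tau_n]$
and
\[
\Psi^{n+1}:=\Psi[\one_{[0,\tau_n]}\Phi(\cdot,u^n)],\qquad
\tau_{n+1}:=\tau_n\wedge\inf\{t\mid\|\Psi^{n+1}\|_{Y_\nu([0,t])}>\delta\}.
\]
The norm in this formula is adapted, nondecreasing and left-continuous in $t$.
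Therefore $\tau_{n+1}$ is a stopping time and
$\|\Psi^{n+1}\|_{Y_\nu([0,\tau_{n+1}])}\le\delta$.

Put $d_n:=\|\Psi^{n+1}-\Psi^n\|_{Y_\nu([0,\tau_n])}$.
Proposition~\ref{prop:martingale} gives $\E d_0^2\ls\gn\gamma^2$. For $n\ge1$, on
$[0,\tau_n]$ we have
\[
\Psi^{n+1}-\Psi^n=\Psi\big[\one_{[0,\tau_n]}(\Phi(\cdot,u^n)-\Phi(\cdot,u^{n-1}))\big].
\]
By \eqref{eq:lip} the integrand is bounded by $C\gamma(t)d_{n-1}$. Hence
$\E d_n^2\ls\gn\gamma^2\E d_{n-1}^2$, and for small $c$ we obtain
\begin{equation}\label{eq:sumd}
\E\Big(\sum_nd_n\Big)^2\ls\gn\gamma^2 .
\end{equation}
Let $\tau:=\inf_n\tau_n$. Almost surely, $\Psi^n$ converges in $Y_\nu([0,\tau])$ to a
limit $\Psi$, and $u^n-z$ converges to $\Gamma(\Psi)$. It\^o's isometry and dominated
convergence identify $\Psi$ with $\Psi[\Phi(\cdot,u)]$ on $[0,\tau]$.

If $\sum d_n\le\delta$, then by induction $\tau_n=T$ for all $n$. So \eqref{eq:sumd}
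and Chebyshev's inequality imply \eqref{eq:prob} for $T'=T$. The same argument on
$[0,T']$ gives the general case. The right hand side of \eqref{eq:prob} tends to
zero as $T'\to0$, so $\tau>0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $A\in\mathbb N$ and $\Lambda\ge1$ define
\[
\cG(A,\Lambda):=\{u_0\in H\mid\|u_0\|_H\le A,\ \|P_{\ge\Lambda}u_0\|_{(\nu)}\le\delta\}.
\]
Every point of $H$ is an interior point of one of these sets, and every
relatively compact set is contained in one of them. If $H\subset L^2$, the latter
is true for every bounded set, because
$\|P_{\ge\Lambda}u_0\|_{(\nu)}^2\le2\Lambda^{-1}\|u_0\|_{L^2}^2$. In this proof $C$ may
depend on $A$, $\Lambda$ and $\Phi$.

\emph{Existence.} Let $u_0$ take values in $\cG(A,\Lambda)$. Put
$\phi:=P_{<\Lambda}u_0$ and $\psi:=P_{\ge\Lambda}u_0$, so that $\|\phi\|_{L^2}\le C$. For
a sufficiently small deterministic $T$, Proposition~\ref{prop:picard} applies with
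$\gamma=C\one_{[0,T]}$. We obtain a solution on $[0,\tau]$ with
\begin{equation}\label{eq:life}
\PP(\tau<T')\le CT'\qquad(T'\le T).
\end{equation}
The constants are the same if we start at a bounded stopping time, with the
shifted filtration and Wiener process. General data are treated by splitting
$\Omega$ into countably many $\cF_0$-measurable events.

\emph{Stability.} Let $u,u'$ be two such solutions, with data in
$\cG(A,\Lambda)$, and put $d:=\|\Psi-\Psi'\|_{Y_\nu([0,\tau\wedge\tau'])}\le2\delta$. By
\eqref{eq:lip},
\[
\sup_{t\le\tau\wedge\tau'}\|u(t)-u'(t)\|_H\le C(\|u_0-u_0'\|_H+d).
\]
Proposition~\ref{prop:martingale} then yields
$\E d^2\le CT\,(\E\|u_0-u_0'\|_H^2+\E d^2)$. After decreasing $T$ we can absorb the
last term. This gives the estimate in Part~3.

\emph{Uniqueness.} Let $u,u'$ be arbitrary solutions on $[0,\tau]$ with the same
datum, and let $\rho:=\tau\wedge\inf\{t\le\tau\mid u(t)\ne u'(t)\}$. Suppose that
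$\PP(\rho<\tau)>0$. Then, for some $A$ and $\Lambda$, the $\cF_\rho$-measurable event
$\{\rho<\tau,\ u(\rho)\in\cG(A,\Lambda)\}$ has positive probability. We restrict to
this event and shift $\rho$ to $0$. With $\phi,\psi,z$ as above,
\[
u-z=e^{tS}\psi+\Psi+I(u,u),\qquad\Psi=\Psi[\Phi(\cdot,u)] .
\]
As $t\to0$ we have $\|I(u,u)\|_{Y_\nu([0,t])}\to0$, by Theorem~\ref{thm:bilinear} and
Proposition~\ref{prop:basic}. Also $\|\Psi\|_{Y_\nu([0,t])}\to0$ almost surely. This
follows from Proposition~\ref{prop:martingale}, after stopping when $\|u\|_H$
reaches $A+1$. The same holds for $u'$.

Hence there is a stopping time $0<\tau'\le\tau\wedge T$ up to which $\Psi,\Psi'$ have
norm at most $\delta$ and $u-z,u'-z$ have norm at most $4\delta$. By
Lemma~\ref{lem:path}, $u=z+\Gamma(\Psi)$ and $u'=z+\Gamma(\Psi')$ on $[0,\tau']$. The
stability argument shows that $u=u'$ there, contradicting the definition of
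$\rho$.

\emph{The maximal solution.} Consider the bounded stopping times $\tau$ for which
there is a solution on $[0,\tau]$. By uniqueness this family is closed under taking
maxima. So its essential supremum $\tau^*$ is the limit of an increasing sequence
$\tau_n$ from the family, and the corresponding solutions are consistent. A
solution on $[0,\tau]$ can be restarted at $\tau$. The two pieces fit together by
Proposition~\ref{prop:basic}, Part~2, since their free parts differ by a free
solution with datum in $H^\circ$. Therefore $\tau<\tau^*$. This completes the proof
of Parts~1 and~3.

Finally, let $E$ be the event that $\tau^*<\infty$ and $u(t)\in\cG(A,\Lambda)$ for all
$t<\tau^*$. Restarting at $\tau_n$ and using \eqref{eq:life}, we find
\[
\PP\big(u(\tau_n)\in\cG(A,\Lambda),\ \tau^*<\tau_n+T'\big)\le CT' .
\]
On $E$ this event occurs for all large $n$. Hence $\PP(E)\le CT'$ for every small
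$T'$, that is, $\PP(E)=0$. The union over $A$ and $\Lambda$ gives Part~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
By increasing $C$ we may assume that $\gn\gamma\le c$. We apply
Proposition~\ref{prop:picard} with $\nu=0$, $\phi=0$, $\psi=u_0$ and $T=\infty$. With
probability at least $1-C\gn\gamma^2$ we have $\tau=\infty$. On this event
$\tau^*=\infty$ and $u\in Y_0([0,\infty))$. The limit exists by
Proposition~\ref{prop:basic}, Part~5.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By localizing on $\cF_0$-measurable events we may assume that $\|u_0\|_H$ is
bounded. By Proposition~\ref{prop:flux}, the process $\Pi_L\widetilde u$ is an
$L^2$-valued It\^o process on $[0,\tau_n]$. It\^o's formula gives
\begin{align*}
\|\Pi_Lu(t)\|_{L^2}^2={}&\|\Pi_Lu_0\|_{L^2}^2+\int_0^t\!\int_{\R^2}u^2\partial_x\Pi_Lu\\
&+2\int_0^t\langle\Pi_Lu,\Phi\,dW\rangle+\int_0^t\|\Pi_L\Phi\|_{\HS(\cK,L^2)}^2\,ds .
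\end{align*}
We let $L\to\infty$ and use \eqref{eq:flux} to obtain
\[
\|u(t)\|_{L^2}^2=\|u_0\|_{L^2}^2+2\int_0^t\langle u,\Phi\,dW\rangle
+\int_0^t\|\Phi\|_{\HS(\cK,L^2)}^2\,ds .
\]
Fix $T<\infty$ and let $\rho_n:=\tau_n\wedge\inf\{t\mid\|u(t)\|_H\ge n\}$, so that
$\rho_n\uparrow\tau^*$. The growth condition and the inequalities of
Burkholder-Davis-Gundy and Gronwall bound
$\E\sup_{t\le T\wedge\rho_n}\|u(t)\|_{L^2}^2$ uniformly in $n$. Thus, almost surely,
\begin{equation}\label{eq:mass}
\sup_{t<T\wedge\tau^*}\|u(t)\|_{L^2}<\infty .
\end{equation}
For $H=L^2$ the claim now follows from Theorem~\ref{thm:local}, Part~2.

For $H=\cH\cap L^2$ we stop in addition when $\|u\|_{L^2}$ reaches a level $r$ which
exceeds the bound on $\|u_0\|_{L^2}$. Up to that time $\|P_{\ge1}u\|_{\cH}\le r$, so
\eqref{eq:mild} and \eqref{eq:low} give
\[
\|u(t)\|_H\ls\|u_0\|_H+r+T^{\frac34}r^2+\|\Psi[\Phi(\cdot,u)](t)\|_{\cH}
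\qquad(t\le T).
\]
Doob's inequality, the second growth condition and Gronwall's inequality bound
the expected supremum of $\|u\|_H^2$ over the stopped interval, uniformly in $n$.
By \eqref{eq:mass}, almost every path stays below some level $r\in\mathbb N$ on
$[0,T\wedge\tau^*)$. So $\|u\|_H$ is almost surely bounded on this interval, and
Theorem~\ref{thm:local}, Part~2, shows that $\tau^*=\infty$.
\end{proof}

\end{document}
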